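\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\oD}{\overline{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title[An elementary proof of concavity for $(-\Delta)^{1/2}\vp=1$]
{An elementary proof of concavity of the solution of
$(-\Delta)^{1/2}\vp=1$ in a convex region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a bounded convex domain and let $\vp$ solve $(-\Delta)^{1/2}\vp=1$
in $D$, $\vp=0$ outside $D$. A theorem of Kulczycki states that in the plane
$\vp$ is concave on $D$. We give a short self-contained proof, valid in every
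dimension. It compares $\vp$ with its concave envelope and rests on polar
coordinates and the concavity of the logarithm. A variant of the argument
recovers the $1/\alpha$-concavity, due to Liu, Shi and Zhang, of the solution
for $(-\Delta)^{\alpha/2}$, $0<\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded convex domain $D\subset\R^d$, $d\ge1$. We study the continuous
function $\vp:\R^d\to\R$ which satisfies
\begin{align}
(-\Delta)^{1/2}\vp(x)&=1, \qquad x\in D, \label{eq1}\\
\vp(x)&=0, \qquad x\in D^c. \label{eq2}
\end{align}
For $\alpha\in(0,2)$ the fractional Laplacian is understood pointwise:
\begin{equation}\label{def}
(-\Delta)^{\alpha/2}f(x)=\lim_{\eps\to0^+}\int_{|y|>\eps}
\bigl(f(x)-f(x+y)\bigr)\nu_\alpha(y)\,dy,
\qquad \nu_\alpha(y)=\frac{\mathcal A_{d,\alpha}}{|y|^{d+\alpha}}.
\end{equation}
Here $\mathcal A_{d,\alpha}>0$ is the usual normalizing constant, for instance
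$\mathcal A_{2,1}=1/(2\pi)$. Problem (\ref{eq1}--\ref{eq2}) has exactly one
solution, and $\vp(x)$ is the mean time which the Cauchy process started at $x$
needs to leave $D$ (see \cite{G1961}, \cite{book2009}).

In answer to a question of R. Ba\~nuelos, T. Kulczycki
\cite[Theorem 1.1]{K2017} proved the following theorem for $d=2$. The case
$d\ge3$, which he conjectured, was settled by J. Li and S. Shi \cite{LS2026}.
Our purpose is to give an elementary proof.

\begin{theorem}\label{main}
For every bounded convex domain $D\subset\R^d$, $d\ge1$, the solution $\vp$ of
{\rm(\ref{eq1}--\ref{eq2})} is a concave function on $D$.
\end{theorem}

We know of three earlier proofs, all by the method of continuity. Kulczycki
deforms $D$ into a disc and follows the Hessian of the harmonic extension of
$\vp$, which a theorem of H. Lewy \cite{L1968} prevents from degenerating. Li
and Shi do this in higher dimensions, using a theorem of S. Gleason and
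T. Wolff \cite{GW1991} and Schauder estimates in slit domains. Y. Liu, S. Shi
and Y. Zhang \cite{LSZ2026} exclude degeneracy by a weighted integral identity
and deform the order of the operator, starting from the Laplacian. Each of these
proofs needs boundary estimates of second derivatives which are uniform along
the deformation, and then an approximation of $D$ by smooth domains. The proof
below needs no extension, deformation, approximation or regularity theory, and
$\vp$ is never differentiated.

The method also applies to the continuous solution of
\begin{equation}\label{aeq}
(-\Delta)^{\alpha/2}\vp=1 \ \text{ in } D, \qquad \vp=0 \ \text{ in } D^c,
\end{equation}
and gives a short proof of the following result of \cite{LSZ2026}.

\begin{theorem}\label{general}
Let $\alpha\in(0,2)$, let $D\subset\R^d$ be a bounded convex domain and let
$\vp$ solve \eqref{aeq}. Then $\vp^{1/\alpha}$ is concave on $D$.
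\end{theorem}

\begin{remark}
The analogue for $\alpha=2$ is the classical concavity of $\sqrt{\vp}$, due to
L. Makar-Limanov \cite{ML1971} in the plane and to Ch. Borell \cite{B1985} and
A. Kennington \cite{Ke1985} in general.
\end{remark}

\begin{remark}
The papers \cite{LS2026} and \cite{LSZ2026} prove in addition that the Hessian
is negative definite. We do not reprove that refinement, although strict
concavity in Theorem \ref{main} follows easily (Proposition \ref{strict}).
\end{remark}

Here is the idea of the proof of Theorem \ref{main}. Let $K\subset\R^{d+1}$ be
the convex hull of the graph of $\vp$ over $\oD$. Its upper boundary is the
graph of the concave envelope $\psi$ of $\vp$. Move a point $(x,\psi(x))$ to
the origin and dilate $K$ by the factor $1/\psi(x)$. Up to an additive constant,
$(-\Delta)^{1/2}\psi(x)$ is then the measure, with respect to
$\nu_1(y)\,dy\,dt$, of the part of a supporting wedge which the rescaled body
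does not cover. This measure on $\R^{d+1}$ is invariant under dilations, so on
each ray it is $dr/r$. Thus $(-\Delta)^{1/2}\psi(x)$ is expressed by logarithms
of lengths of chords of $K$. Since the logarithm is concave,
\begin{equation}\label{idea}
\psi\cdot(-\Delta)^{1/2}\psi \quad
\text{is convex on every segment in $D$ on which $\psi$ is affine.}
\end{equation}
Hence the inequality $(-\Delta)^{1/2}\psi\le1$, which is evident where $\psi$
touches $\vp$, spreads to all of $D$. At a positive maximum of $\psi-\vp$ it
would fail, so $\psi=\vp$.

Several ingredients have a history. Proving convexity by comparing a solution
with its envelope is the method of O. Alvarez, J.-M. Lasry and P.-L. Lions
\cite{ALL1997} for second order equations. The use of a different scale at each
contact point is familiar from the concavity maximum principles which grew out
of the work of N. Korevaar \cite{Ko1983}, see \cite{Ke1985}. Integrals of radial
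functions, as in Lemma \ref{radial}, are a standard tool of E. Lutwak's dual
Brunn--Minkowski theory \cite{Lu1975}, see also \cite{LXYZ}. The earlier result
closest to our argument is \cite[Theorem 4.2]{LSZ2026}. In the case $\alpha=1$
it shows that if $v$ is smooth, positive and concave in $D$, vanishes
continuously outside $D$, and $v_{ee}(x)=0$ for a unit vector $e$, then
$(v\cdot(-\Delta)^{1/2}v)_{ee}(x)>0$. This is an infinitesimal counterpart of
\eqref{idea}, obtained there from a commutator identity, integration by parts
and analytic continuation. The derivation of \eqref{idea} from chords requires
no smoothness, and this is what allows us to apply it directly to the envelope.

Section 2 contains notation and two simple lemmas, and Section 3 describes the
rescaled copies of $K$. Theorem \ref{main} is proved in Section 4. Section 5,
which is not needed for that proof, treats strict concavity and
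Theorem \ref{general}.

\section{Preliminaries}

We write $s_+=\max(s,0)$ and put $\nu_\alpha(0)=0$. Sums of sets are Minkowski
sums. For a bounded Borel function $f$ and $a,\eps>0$, a change of variables
gives
\begin{equation}\label{scaling}
\int_{|y|>\eps}\frac{f(x)-f(x+ay)}{a^\alpha}\,\nu_\alpha(y)\,dy
=\int_{|y|>a\eps}\bigl(f(x)-f(x+y)\bigr)\nu_\alpha(y)\,dy.
\end{equation}

\begin{lemma}\label{positive}
The solution $\vp$ of \eqref{aeq} is positive in $D$.
\end{lemma}

\begin{proof}
Otherwise the minimum of $\vp$ over $\R^d$ is attained at some $x\in D$, and
\eqref{def} gives $(-\Delta)^{\alpha/2}\vp(x)\le0$.
\end{proof}

The radial function of a compact convex set $C\subset\R^N$ with $0\in C$ is
\[
\rho_C(\omega)=\max\{r\ge0:\,r\omega\in C\}, \qquad \omega\in S^{N-1}.
\]
The origin is allowed to lie on the boundary of $C$.

\begin{lemma}\label{radial}
Let $k:\R^N\to[0,\infty)$ be a Borel function with bounded support such that
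$r\mapsto r^{N-1}k(r\omega)$ is nonincreasing on $(0,\infty)$ for every
$\omega\in S^{N-1}$. Let $C_0,\dots,C_m\subset\R^N$ be compact convex sets
containing $0$. If $\sum_{i=1}^m\mu_iC_i\subset C_0$, where $\mu_i>0$ and
$\sum_{i=1}^m\mu_i=1$, then
\[
\int_{\R^N\setminus C_0}k\le\sum_{i=1}^m\mu_i\int_{\R^N\setminus C_i}k.
\]
The integrals are allowed to be infinite.
\end{lemma}

\begin{proof}
Put $F_\omega(s)=\int_s^\infty r^{N-1}k(r\omega)\,dr$. In polar coordinates,
\[
\int_{\R^N\setminus C_i}k
=\int_{S^{N-1}}F_\omega(\rho_{C_i}(\omega))\,d\omega.
\]
The function $F_\omega:[0,\infty)\to[0,\infty]$ is nonincreasing and convex,
because its integrand is nonnegative and nonincreasing. The point
$\sum_{i=1}^m\mu_i\rho_{C_i}(\omega)\omega$ belongs to $C_0$, so
$\rho_{C_0}\ge\sum_{i=1}^m\mu_i\rho_{C_i}$. Therefore
\begin{equation}\label{jensen}
F_\omega(\rho_{C_0}(\omega))
\le F_\omega\Bigl(\sum_{i=1}^m\mu_i\rho_{C_i}(\omega)\Bigr)
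\le\sum_{i=1}^m\mu_iF_\omega(\rho_{C_i}(\omega)),
\end{equation}
and it remains to integrate in $\omega$.
\end{proof}

\section{Convex hull of a graph}

In this section $f$ is any continuous function on $\R^d$ which is positive in
$D$ and zero in $D^c$. Let $K\subset\R^{d+1}$ be the convex hull of the compact
set $\{(x,f(x)):\,x\in\oD\}$. Then $K$ is compact and lies in
$\oD\times[0,\infty)$. It contains $\partial D\times\{0\}$, and hence
$\oD\times\{0\}$. Consequently
\[
K=\{(x,t):\,x\in\oD,\ 0\le t\le\psi(x)\},
\]
where $\psi\ge f$ is bounded, concave and upper semicontinuous on $\oD$. We put
$\psi=0$ outside $\oD$ and call $\psi$ the concave envelope of $f$.

Take $x_0\in\oD$ with $a_0:=\psi(x_0)>0$. By the definition of $K$ we may write
\begin{equation}\label{comb}
(x_0,a_0)=\sum_{i=1}^n\lambda_i(x_i,a_i), \qquad
x_i\in\oD,\quad a_i=f(x_i),\quad \lambda_i>0,\quad \sum_{i=1}^n\lambda_i=1.
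\end{equation}
Number the points so that $a_1,\dots,a_m>0$ and $a_i=0$ for $i>m$. Since
$a_0>0$, we have $m\ge1$. Define
\[
\mu_i=\frac{\lambda_ia_i}{a_0}\quad(1\le i\le m), \qquad
K_i=\frac{K-(x_i,a_i)}{a_i}\quad(0\le i\le m).
\]
The numbers $\mu_i$ are positive and their sum is $1$. The sets $K_i$ are
compact and convex, and they contain $0$.

\begin{lemma}\label{hull}
With the above notation:

{\rm a)} $x_i\in D$ and $\psi(x_i)=a_i$ for $0\le i\le m$;

{\rm b)} $\sum_{i=1}^m\mu_iK_i\subset K_0$;

{\rm c)} for some $p\in\R^d$ and $R>0$, all the sets $K_0,\dots,K_m$ lie in the
compact convex set
\[
W=\{(y,t)\in\R^d\times\R:\,|y|\le R,\ -1\le t\le p\cdot y\}.
\]
\end{lemma}

\begin{proof}
a) For $1\le i\le m$ we have $f(x_i)>0$, so $x_i\in D$. The combination
\eqref{comb} gives positive weight to the interior point $x_1$, so $x_0\in D$
as well. Hence the concave function $\psi$ has a supporting affine function
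$\ell(x)=a_0+p\cdot(x-x_0)$, with $\psi\le\ell$ on $\oD$. For $1\le i\le n$ we
have $a_i\le\psi(x_i)\le\ell(x_i)$, while
$\sum_{i=1}^n\lambda_ia_i=a_0=\sum_{i=1}^n\lambda_i\ell(x_i)$. Thus
$a_i=\psi(x_i)=\ell(x_i)$ for all $i$.

b) Let $z_i\in K_i$ for $1\le i\le m$ and put $z_i=0$ for $i>m$. Since $K$ is
convex,
\[
(x_0,a_0)+a_0\sum_{i=1}^m\mu_iz_i
=\sum_{i=1}^n\lambda_i\bigl((x_i,a_i)+a_iz_i\bigr)\in K.
\]

c) If $(y,t)\in K_i$, then $x_i+a_iy\in\oD$ and
\[
0\le a_i(1+t)\le\psi(x_i+a_iy)\le\ell(x_i+a_iy)=a_i(1+p\cdot y).
\]
So we may take $R=\diam D/\min(a_0,\dots,a_m)$.
\end{proof}

The vertical sections of $K_i$ and $W$ over a point $y\in\R^d$ have lengths
\begin{equation}\label{sections}
\psi_i(y)=\frac{\psi(x_i+a_iy)}{a_i}
\qquad\text{and}\qquad
w(y)=(1+p\cdot y)_+\one_{\{|y|\le R\}}
\end{equation}
respectively. By Lemma \ref{hull}, $0\le\psi_i\le w$ and $\psi_i(0)=w(0)=1$.

\section{Concavity of $\vp$}

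\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{positive}, Section 3 applies to $f=\vp$. Let $\psi$ be the concave
envelope of $\vp$ and put $g=\psi-\vp$. The function $g$ is nonnegative,
vanishes outside $\oD$ and is upper semicontinuous on $\oD$, so it attains its
maximum $M$ at some $x_0\in\oD$. We have to show that $M=0$.

Suppose that $M>0$. Then $\psi(x_0)>0$, and we use the notation of Section 3 for
this $x_0$. By Lemma \ref{hull} a), $g(x_i)=0$ for $1\le i\le m$. For
$0\le i\le m$ put
\[
J_i=\int_{W\setminus K_i}\nu_1(y)\,dy\,dt
=\int_{\R^d}\bigl(w(y)-\psi_i(y)\bigr)\nu_1(y)\,dy\in[0,\infty].
\]
We compare these numbers in two ways.

\medskip
\noindent{\bf Step 1.} We first use convexity. Let
$k(y,t)=\one_W(y,t)\nu_1(y)$. For a unit vector
$\omega=(\omega',\omega_{d+1})\in\R^d\times\R$ and $r>0$ we have
\begin{equation}\label{ray}
r^dk(r\omega)=\frac{\nu_1(\omega')}{r}\,\one_{\{r\le\rho_W(\omega)\}},
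\end{equation}
which is nonincreasing in $r$. Lemma \ref{radial} with $N=d+1$ and
Lemma \ref{hull} b) give
\begin{equation}\label{convex}
J_0\le\sum_{i=1}^m\mu_iJ_i.
\end{equation}

\medskip
\noindent{\bf Step 2.} Now we use the equation. The function $w$ is bounded, and
it is affine near $0$, so $c=(-\Delta)^{1/2}w(0)$ exists and is finite. Since
$\psi=\vp+g$ and $w(0)=\psi_i(0)$,
\[
w(y)-\psi_i(y)=\frac{\vp(x_i)-\vp(x_i+a_iy)}{a_i}-\bigl(w(0)-w(y)\bigr)
+\frac{g(x_i)-g(x_i+a_iy)}{a_i}.
\]
Integrate this against $\nu_1$ over $\{|y|>\eps\}$, apply \eqref{scaling} and
let $\eps\to0^+$. As $x_i\in D$, the first term on the right contributes
$(-\Delta)^{1/2}\vp(x_i)=1$. The left side is nonnegative, and the last term has
constant sign, because $x_i$ is a point of global maximum ($i=0$) or global
minimum ($i\ge1$) of $g$. So monotone convergence applies to both, and
\begin{equation}\label{identity}
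J_i=1-c+\int_{\R^d}\bigl(g(x_i)-g(x_i+y)\bigr)\nu_1(y)\,dy,
\qquad 0\le i\le m.
\end{equation}
For $i\ge1$ the integrand is nonpositive. For $i=0$ it is nonnegative, and it
equals $M\nu_1(y)>0$ for large $|y|$. Hence
\begin{equation}\label{contra}
J_i\le1-c<J_0, \qquad 1\le i\le m,
\end{equation}
which contradicts \eqref{convex}. Thus $M=0$, and $\vp=\psi$ is concave on $D$.
\end{proof}

\section{Extensions}

The case of equality in Step 1 gives slightly more than Theorem \ref{main}.

\begin{proposition}\label{strict}
The solution $\vp$ of {\rm(\ref{eq1}--\ref{eq2})} is strictly concave on $D$.
\end{proposition}

\begin{proof}
We now know that $\psi=\vp$. If the assertion fails, then \eqref{comb} holds
with $n=m=2$ and two distinct points $x_1,x_2\in D$. The computation leading to
\eqref{identity}, with $g=0$, gives $J_0=J_1=J_2=1-c<\infty$. So for $C_i=K_i$
and almost every $\omega$, the three members of \eqref{jensen} are finite and
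equal.

If $\omega'\ne0$ and $\rho_W(\omega)>0$, then by \eqref{ray} we have
$F_\omega(s)=\nu_1(\omega')\log(\rho_W(\omega)/s)$ for $0<s\le\rho_W(\omega)$.
This function is strictly convex, and $F_\omega(0)=\infty$. If
$\rho_W(\omega)=0$, then $\rho_{K_1}(\omega)=\rho_{K_2}(\omega)=0$. It follows
that $\rho_{K_1}=\rho_{K_2}$ almost everywhere, so $K_1$ and $K_2$ differ by a
null set. Since $K$ has positive volume, comparing their volumes gives
$a_1=a_2$. Comparing their centroids then gives $x_1=x_2$, a contradiction.
\end{proof}

For general $\alpha$ the only real change is in Step 1. We apply
Lemma \ref{radial} to the sections of the sets $K_i$ by the hyperplanes
$1+t=s(1+p\cdot y)$, $0<s<1$.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\psi$ be the concave envelope of $f=\vp^{1/\alpha}$ and put
$g=\psi^\alpha-\vp\ge0$. As before, $g$ attains its maximum $M$ at some
$x_0\in\oD$. Suppose that $M>0$ and use the notation of Section 3. Then
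$g(x_i)=0$ for $1\le i\le m$. Put
\[
J_i=\int_{\R^d}\bigl(w^\alpha(y)-\psi_i^\alpha(y)\bigr)\nu_\alpha(y)\,dy,
\qquad c=(-\Delta)^{\alpha/2}(w^\alpha)(0).
\]
The number $c$ is finite, since $w^\alpha$ is bounded and is smooth near $0$. We
have
\[
w^\alpha(y)-\psi_i^\alpha(y)=\frac{\vp(x_i)-\vp(x_i+a_iy)}{a_i^\alpha}
-\bigl(1-w^\alpha(y)\bigr)+\frac{g(x_i)-g(x_i+a_iy)}{a_i^\alpha}.
\]
Integrating as in Step 2 we obtain \eqref{identity} with $\nu_\alpha$ in place
of $\nu_1$, and hence \eqref{contra}. To reach a contradiction it remains to
prove \eqref{convex}.

For $s\in(0,1)$ and $0\le i\le m$ let
\[
C_i(s)=\{y\in\R^d:\,(y,\,s(1+p\cdot y)-1)\in K_i\}.
\]
These sets are compact and convex, and they contain $0$ because $\psi_i(0)=1$.
They are the preimages of the sets $K_i$ under one affine map, so
Lemma \ref{hull} b) gives $\sum_{i=1}^m\mu_iC_i(s)\subset C_0(s)$.

If $w(y)>0$, then $y\notin C_i(s)$ exactly when $s>\psi_i(y)/w(y)$. If $w(y)=0$,
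then $\psi_i(y)=0$. In both cases
\[
w^\alpha(y)-\psi_i^\alpha(y)
=w^\alpha(y)\int_0^1\one_{\{y\notin C_i(s)\}}\,\alpha s^{\alpha-1}\,ds.
\]
By Tonelli's theorem, with $k=w^\alpha\nu_\alpha$,
\[
J_i=\int_0^1\Bigl(\int_{\R^d\setminus C_i(s)}k\Bigr)\alpha s^{\alpha-1}\,ds.
\]
For $\omega\in S^{d-1}$ the function
\[
r^{d-1}k(r\omega)=\frac{\mathcal A_{d,\alpha}}{r}
\Bigl(\frac1r+p\cdot\omega\Bigr)_+^\alpha\one_{\{r\le R\}}
\]
is nonincreasing in $r>0$. Applying Lemma \ref{radial} with $N=d$ for each $s$
and integrating in $s$, we get \eqref{convex}. Thus $M=0$, and
$\vp^{1/\alpha}=\psi$ is concave on $D$.
\end{proof}

\end{document}
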